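\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\rk}{\operatorname{rk}}

\title{A Necessary and Sufficient Condition for Geometric Ergodicity of the\\
Hybrid Scan Gibbs Sampler in Robust Bayesian Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Backlund, Hobert, Jung and Khare gave sufficient conditions for geometric
ergodicity of the hybrid scan and systematic scan Gibbs samplers for Bayesian
linear regression with scale mixtures of normal errors. The best result now
available covers systematic scans whose mixing distribution has a finite moment
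of order one half. This paper determines exactly when the hybrid, systematic and
random scan samplers are geometrically ergodic, for every mixing distribution and
for data with arbitrary ties. Let $f$ be the error density, and let $\kappa$ be
the largest ratio of size to rank among the sets of observations that can be
fitted exactly. Each of the three chains is geometrically ergodic if and only if
$\int_0^t f(s)^\kappa\,ds=O(t f(t)^\kappa)$ as $t\downarrow0$. For almost every
data set $\kappa=1$, and the criterion becomes a simple tail condition on the
mixing distribution. It holds for inverted gamma mixing with any shape, yet no
moment of order less than one half implies it. It is also shown that, for the
linear mixed model with a normal-gamma shrinkage prior, all three samplers are
geometrically ergodic with no condition on the design or the hyperparameters.
\end{abstract}

\section{Introduction}
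\label{sec:intro}

Let $\pi$ be a posterior distribution for a parameter with two blocks,
$(U_1,U_2)$, and let $\Pi$ be a distribution for $(U_1,U_2,Z)$ whose marginal is
$\pi$. The latent data $Z$ are chosen so that all three full conditionals of
$\Pi$ are easy to simulate. The systematic scan (SS) Gibbs sampler makes the
three draws in a fixed order. The random scan (RS) sampler makes one of them,
selected according to fixed positive probabilities. The \emph{hybrid scan} (HS)
sampler of \citet{AH} and \citet{BHJK} is a chain on $(U_1,U_2)$ alone, with a
selection probability $\omega\in(0,1)$.

\medskip\hrule\medskip
\noindent One transition of the HS chain from $(u_1,u_2)$:
\begin{enumerate}
\item Simulate $z$ from $\Pi(\cdot\,|\,u_1,u_2)$.
\item With probability $\omega$, replace $u_1$ by a draw from
$\Pi(\cdot\,|\,u_2,z)$. Otherwise, replace $u_2$ by a draw from
$\Pi(\cdot\,|\,u_1,z)$.
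\end{enumerate}
\hrule\medskip

As in \citet{RR97}, a chain is called \emph{geometrically ergodic} if there is a
$\varrho<1$ such that, from almost every starting point, its total variation
distance from stationarity after $n$ steps is $O(\varrho^n)$. This property
underlies the usual central limit theorems and standard errors for Markov chain
Monte Carlo estimators.

A small example shows what can go wrong. Suppose that
$Y_i=\beta+\sigma\epsilon_i$, where $\epsilon_i$ is normal with a latent
precision $z_i$ drawn from a mixing distribution $H$. If $z_i$ is very large,
then the next $\beta$ is very close to $y_i$, and this favors another very large
$z_i$. When $\int\sqrt z\,H(dz)<\infty$, the error density is bounded and the
feedback is harmless. Otherwise the posterior density has a pole at each
observation, and the chain may linger there. Tied observations strengthen the
effect, because their precisions add. So we should expect the convergence rate to
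depend on both the upper tail of $H$ and the geometry of the data.

Earlier work on regression with such errors concerns the bounded case.
\citet{HJKQ} studied the data augmentation algorithm under an improper prior, and
\citet{Ham} studied it under a conjugate prior; both assume
$\int\sqrt z\,H(dz)<\infty$. For the independent normal and inverted gamma priors
that we consider, Theorem~2 of \citet{BHJK} gives one sufficient condition for
the SS sampler and a weaker one for the HS sampler. These are inequalities
involving the conditional means of the $z_i$, and they implicitly require the
same moment (see Remark~\ref{rem:bhjk}). The strongest result that we know of is
Proposition~1 of \citet{dlCH}: if $\int\sqrt z\,H(dz)<\infty$, then the SS
sampler, in either of two orders, is uniformly ergodic. None of these papers
gives a necessary condition.

There is also general theory relating the scans. \citet{CLM} proved that the SS
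sampler has an $L^2$ spectral gap if and only if the RS sampler does, and
\citet{MH} extended this to blocked and collapsed samplers. This transfers
positive results from one scan to another. It does not show that an SS sampler
\emph{fails} to be geometrically ergodic, since a non-reversible chain can be
geometrically ergodic without having a gap \citep[see][Open Problem~1.3]{CLM}.

Our main result, Theorem~\ref{thm:smn}, is a single condition that is necessary
and sufficient for geometric ergodicity of each of the three samplers. It applies
to every $H$, and it does not involve the hyperparameters. Sufficiency is proved
through a Poincar\'e inequality, obtained by comparing the chain with a slice
sampler and applying a discrete Hardy inequality. Necessity is proved through a
correlation inequality and an entropy bound that does not need reversibility. Our
second result, Theorem~\ref{thm:glmm}, removes all three hypotheses from the
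theorem of \citet{AH} on mixed models, which is Theorem~1 in \citet{BHJK}.

Section~\ref{sec:smn} presents the regression model, the main theorem and several
examples. The mixed model is treated in Section~\ref{sec:glmm}, and
Section~\ref{sec:disc} contains closing remarks. Appendix~\ref{app:theory}
develops two criteria that apply to all three scans, and the theorems are proved
in Appendices~\ref{app:smn} and~\ref{app:glmm}.

\section{Regression with Scale Mixtures of Normal Errors}
\label{sec:smn}

Let $H$ be any probability measure on $\R_+=(0,\infty)$. Suppose that
$Y_i=x_i^T\beta+\sigma\epsilon_i$ for $i=1,\dots,m$, where $x_i\in\R^p$ is known
and the errors are iid with density
\[
f(t)=\int e^{-zt^2/2}\,\nu(dz),\qquad \nu(dz)=\sqrt{z/(2\pi)}\,H(dz).
\]
On $\R_+$ the function $f$ is positive, continuous and decreasing, so
$f(t)\le1/(2t)$. It is bounded exactly when $\int\sqrt z\,H(dz)<\infty$. A
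priori, $\beta\sim\mathrm N_p(\mu,\Sigma)$ and
$\sigma^2\sim\mathrm{IG}(\alpha,\gamma)$ are independent, with $\Sigma$ positive
definite and $\alpha,\gamma>0$. We assume that not all of the $x_i$ vanish, and
that no observation has both $x_i=0$ and $y_i=0$. (Such an observation would
contribute the factor $f(0)/\sigma$, which is either infinite or can be absorbed
into the prior.)

Put $\tau=\sigma^{-2}$, $\alpha'=\alpha+m/2$, $r_i=r_i(\beta)=y_i-x_i^T\beta$ and
\[
\Psi(\beta)=\tfrac12(\beta-\mu)^T\Sigma^{-1}(\beta-\mu),\qquad
Q_w(\beta)=\tfrac12\sum_{i=1}^m w_ir_i(\beta)^2\quad (w\in[0,\infty)^m).
\]
The complete data posterior $\Pi$ is the normalization of the measure
\begin{equation}
\label{eq:M}
M(d\beta,d\tau,dz)=\tau^{\alpha'-1}
\exp\{-\Psi(\beta)-\gamma\tau-\tau Q_z(\beta)\}\,d\beta\,d\tau\,\nu^m(dz),
\end{equation}
provided that $M$ is finite. Let $N_w$ be the normal distribution with density
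proportional to $e^{-\Psi-Q_w}$. The full conditionals are
\[
\beta\,|\,\tau,z\sim N_{\tau z},\qquad
\tau\,|\,\beta,z\sim\mathrm{Gamma}\big(\alpha',\gamma+Q_z(\beta)\big),\qquad
z_i\,|\,\beta,\tau\sim\frac{e^{-z_i\tau r_i^2/2}\,\nu(dz_i)}{f(\sqrt\tau\,r_i)},
\]
with the $z_i$ conditionally independent. We delete from the state space the null
set on which some residual is zero, so these distributions always exist. In the
notation of the Introduction, $(U_1,U_2)=(\tau,\beta)$.

Call a set $S\subseteq\{1,\dots,m\}$ \emph{interpolable} if some $\beta$
satisfies $r_i(\beta)=0$ for all $i\in S$. Let $\rk(S)$ be the dimension of the
span of $\{x_i:i\in S\}$, and define
\[
\kappa=\max\big\{|S|/\rk(S):\ S\ne\emptyset\text{ is interpolable}\big\}.
\]
Then $1\le\kappa\le m$. In the location model of the Introduction, $\kappa$ is
the largest number of times that a value occurs in the sample. For any design,
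$\kappa=1$ for Lebesgue almost every $y$, because a set with $\rk(S)<|S|$ is
interpolable only when $(y_i)_{i\in S}$ lies in a proper subspace. Larger values
arise when the data are rounded. The following theorem is proved in
Appendix~\ref{app:smn}.

\begin{theorem}
\label{thm:smn}
Fix any selection probabilities for the HS and RS samplers and any order for the
SS sampler. For every mixing distribution $H$, the following are equivalent.
\begin{enumerate}[(i)]
\item The error density satisfies
\begin{equation}
\label{eq:cond}
\sup_{0<t\le1}\ \frac{1}{t f(t)^{\kappa}}\int_0^t f(s)^{\kappa}\,ds<\infty.
\end{equation}
\item The posterior is proper and the HS chain is geometrically ergodic.
\item The posterior is proper and the SS chain is geometrically ergodic.
\item The posterior is proper and the RS chain is geometrically ergodic.
\end{enumerate}
When these hold, each of the three Markov operators has norm less than one on the
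square integrable functions with mean zero.
\end{theorem}

Condition \eqref{eq:cond} is automatic when $f$ is bounded. In general, it says
that $f$ grows at the origin more slowly than $t^{-1/\kappa}$, by a power that is
uniform over all scales (Lemma~\ref{lem:index}). For generic data it can be read
directly from $H$.

\begin{corollary}
\label{cor:tail}
If $\kappa=1$, then the posterior is proper for every $H$, and each of the three
chains is geometrically ergodic if and only if
\begin{equation}
\label{eq:tail}
\limsup_{u\to\infty}\ \frac{\sqrt u\,H((u,\infty))}{\int_{(0,u]}\sqrt z\,H(dz)}<\infty.
\end{equation}
If $\kappa>1$, then \eqref{eq:tail} is still necessary.
\end{corollary}

The moment condition of \citet{dlCH} turns out to mark the boundary of
\emph{uniform} ergodicity. The ``if'' part of the next result is theirs.

\begin{proposition}
\label{prop:unif}
Suppose that the posterior is proper. The SS sampler that updates $z$, then
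$\tau$, then $\beta$ is uniformly ergodic if and only if
$\int\sqrt z\,H(dz)<\infty$.
\end{proposition}

As a first example, let $H$ be $\mathrm{IG}(\eta,1)$, which gives variance-gamma
errors. \citet{BHJK} take $\eta=\alpha$, and they need $\eta>1$ for the HS chain
and somewhat more for the SS chain. The result of \citet{dlCH} covers $\eta>1/2$.
Near the origin, $f(t)$ is of order $\log(1/t)$ if $\eta=1/2$ and of order
$t^{2\eta-1}$ if $\eta<1/2$. Therefore, all three chains are geometrically
ergodic if and only if
\[
\kappa(1-2\eta)<1.
\]
For almost every data set this allows every $\eta>0$. If the inequality fails,
then the posterior is improper. Indeed, let $S$ attain $\kappa$ and integrate in
polar coordinates around the subspace on which $S$ is fitted exactly. This bounds
the mass below by a multiple of $\int_0^1s^{\rk(S)-1}f(s)^{|S|}\,ds=\infty$. So
in this family the chains are geometrically ergodic whenever there is a posterior
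to converge to.

That is not true in general. Put $z_j=4^{j^2}$ for $j\ge1$, and let $H$ be the
mixture of the uniform distributions on $[z_j,2z_j]$ with weights proportional to
$j!/\sqrt{z_j}$. Every moment of $H$ of order in $(0,1/2)$ is finite. At
$u=z_j/4$ with $j\ge2$, however, the ratio in \eqref{eq:tail} is at least
$j/(4\sqrt2)$. Hence none of the chains is geometrically ergodic, for any data.
The same conclusion holds for the smooth density
\begin{equation}
\label{eq:logex}
h(z)=\frac1{z\log^2z},\qquad z>e,
\end{equation}
for which the ratio is asymptotic to $(\log u)/2$.

\begin{remark}
\label{rem:bhjk}
Theorem~2 of \citet{BHJK} is stated for any mixing density, but its hypotheses
are imposed at every $\beta$. When a residual is zero, the conditional
distribution of $z_i$ exists only if $\int\sqrt z\,H(dz)<\infty$, so that theorem
must be read under this moment condition. It would not be enough to impose its
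hypotheses at nonzero residuals only. Under \eqref{eq:logex}, $f(t)$ is of order
$1/(t\log^2t)$ near zero, so $f(t/2)/f(t)$ is bounded there. Since
$xe^{-x/2}\le Ce^{-x/8}$, and since $E(z_i\,|\,\beta,\tau)$ decreases in
$\tau r_i^2$, we get $r_i^2E(z_i\,|\,\beta,\tau)\le C(\sigma^2+r_i^2)$. Both of
the inequalities in that theorem then hold at nonzero residuals once $\alpha$ is
large, although neither chain is geometrically ergodic.
\end{remark}

\section{The Linear Mixed Model with a Shrinkage Prior}
\label{sec:glmm}

Let $X$ be an $N\times p$ matrix and let $W_i$ be an $N\times q_i$ matrix for
$i=1,\dots,k$. With $\theta=(\beta,u_1,\dots,u_k)$ and
$\lambda=(\lambda_0,\dots,\lambda_k)$, the model of \citet{AH} is
\begin{gather*}
Y\,|\,\theta,\lambda,z\sim\mathrm N_N\Big(X\beta+\sum_{i=1}^kW_iu_i,\ \lambda_0^{-1}I\Big),\\
u_i\,|\,\lambda,z\sim\mathrm N_{q_i}(0,\lambda_i^{-1}I),\qquad
\beta_j\,|\,\lambda,z\sim\mathrm N\big(0,(\lambda_0z_j)^{-1}\big),\\
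\lambda_i\sim\mathrm{Gamma}(a_i,b_i),\qquad 1/z_j\sim\mathrm{Gamma}(c,d),
\end{gather*}
with independence within each level. The parameter blocks are $\lambda$ and
$\theta$, and $z$ is latent. We delete the null set on which some $\beta_j$ is
zero. The posterior is proper, because the likelihood is at most
$\lambda_0^{N/2}$.

\citet{AH} proved that the HS chain is geometrically ergodic under three
conditions: $(W_1\cdots W_k)$ has full column rank, $a_i>1$ for $i\ge1$, and
$2a_0>\operatorname{rank}(X)-N+(2c+1)p+2$. The last of these forces an
informative prior when $p$ is large. For instance, \citet{BHJK} take $a_0=152$
when $N=100$ and $p=200$. None of the conditions is needed.

\begin{theorem}
\label{thm:glmm}
For all $y$, $X$ and $W_1,\dots,W_k$, and all positive values of the
hyperparameters, the HS, SS and RS chains for this model are geometrically
ergodic. This holds for all selection probabilities and all scan orders.
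\end{theorem}

\section{Discussion}
\label{sec:disc}

In both models, the choice of scan has no bearing on whether the sampler is
geometrically ergodic. The hybrid scan is nevertheless a convenient route to the
proof of Theorem~\ref{thm:smn}, since its Dirichlet form is monotone in the
latent precisions. By Proposition~2 of \citet{BHJK}, our positive results also
pass to their hybrid scan sandwich algorithms, whenever those are Harris ergodic
and the sandwich operators are positive.

Our results are qualitative. We have not tracked how the spectral gap depends on
$m$ and $p$, and we have not identified the subgeometric rates that occur when
\eqref{eq:cond} fails. Proposition~\ref{prop:no} settles Open Problem~1.3 of
\citet{CLM} for the regression model, but not in general.

\appendix

\section{Theory for the Three Scans}
\label{app:theory}

Let $P_1$, $P_2$ and $P_3$ denote conditional expectation under $\Pi$ given all
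blocks except $U_1$, $U_2$ and $Z$, respectively. These are orthogonal
projections on $L^2(\Pi)$, and $\E_b(g)=\|g-P_bg\|^2$ is an expected conditional
variance. The RS operator is a convex combination of the $P_b$, and the SS
operator is a product of them. The HS operator is
$P_3\{\omega P_1+(1-\omega)P_2\}$, acting on functions that do not depend on $Z$.
Everything below also applies to an SS chain that draws $Z$ first and then
discards it.

In both of our models the conditional densities are strictly positive. So, for
$n\ge3$, every $n$-step transition law has a component with a strictly positive
density with respect to the invariant law. All of the chains are therefore
irreducible and aperiodic. We use three known facts about such chains, writing
$\|K\|$ for the operator norm on the square integrable functions with mean zero.
\begin{enumerate}[(F1)]
\item If $\|K\|<1$, then $K$ is geometrically ergodic \citep[Theorem~1.3]{KM}.
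\item If an RS operator has norm less than one, then so does every SS operator
\citep[Theorem~3.1]{CLM}.
\item If $K$ is geometrically ergodic, then there are an integrable $V\ge1$, a
small set $\mathcal C$, and constants $\varrho\in(0,1)$ and $b_0<\infty$ such that
$KV\le\varrho V+b_01_{\mathcal C}$ almost everywhere
(\citealp[Proposition~2.1]{RR97}; \citealp[Theorem~14.3.7]{MT}). Here ``small''
means that $K^N(x,\cdot)\ge\zeta$ for all $x\in\mathcal C$, for some $N$ and some
nonzero measure $\zeta$.
\end{enumerate}

\begin{proposition}
\label{prop:yes}
Suppose that there is a $C<\infty$ such that every bounded $g=g(u_1,u_2)$
satisfies
\begin{equation}
\label{eq:poin}
\Var(g)\le C\{\E_1(g)+\E_2(g)\}.
\end{equation}
Then the HS, SS and RS operators have norm less than one, and the three chains
are geometrically ergodic.
\end{proposition}

\begin{proof}
The HS operator $K$ is self-adjoint and positive, and
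$\langle g,g-Kg\rangle=\omega\E_1(g)+(1-\omega)\E_2(g)$. Thus $\|K\|<1$. Now let
$G$ be a bounded function of all three blocks, and put $g=P_3G$. We have
$\Var(G)=\Var(g)+\E_3(G)$ and $\E_b(g)\le2\E_b(G)+2\E_3(G)$. Hence
$\Var(G)\le C'\sum_b\E_b(G)$, and the RS operator, which is also self-adjoint and
positive, has norm less than one. Apply (F2) and (F1).
\end{proof}

The second criterion rests on the variational inequality of \citet{DV}. For a
bounded probability density $h$ with respect to $\Pi$, define
$\mathcal I_b(h)=\int h\log(h/P_bh)\,d\Pi\in[0,\infty)$.

\begin{proposition}
\label{prop:no}
Let $h_1,h_2,\dots$ be probability densities with respect to $\Pi$, each of them
bounded, such that $\mathcal I_b(h_n)\to0$ for $b=1,2,3$. Suppose that some
function $D=D(u_1,u_2)$ is positive $\pi$-almost everywhere and tends to zero in
probability under $\Pi^*_n=h_n\Pi$. Then none of the HS, SS and RS chains is
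geometrically ergodic.
\end{proposition}

\begin{proof}
Write $E_n^*$ for expectation under $\Pi_n^*$. If $W\ge1$ is $\Pi$-integrable,
then Jensen's inequality gives
\[
E_n^*\log\frac{W\,P_bh_n}{h_n\,P_bW}\le\log\int\frac{W\,P_bh_n}{P_bW}\,d\Pi=0.
\]
That is, $E_n^*\log P_bW\ge E_n^*\log W-\mathcal I_b(h_n)$. We can iterate this,
and use the concavity of the logarithm for mixtures. So, if $K$ is one of the
three operators and $N\ge1$, then
\begin{equation}
\label{eq:DV}
\liminf_{n\to\infty}\,E_n^*(\log K^NW-\log W)\ge0.
\end{equation}

Suppose that $K$ is geometrically ergodic, and take $V$, $\mathcal C$, $N$ and
$\zeta$ from (F3). Since
$\log KV-\log V\le\log\varrho+\log(1+b_0/\varrho)1_{\mathcal C}$, inequality
\eqref{eq:DV} implies that $\liminf\Pi_n^*(\mathcal C)>0$. In particular,
$\mathcal C$ has positive stationary probability, so $\zeta$ is absolutely
continuous with respect to the invariant law. Choose $\delta>0$ with
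$\varepsilon:=\zeta(D>\delta)>0$, and let $W=2-1\{D>\delta\}$. Then
$E_n^*\log W\to\log2$, and \eqref{eq:DV} gives $E_n^*\log K^NW\to\log2$. But
$K^NW\le2-\varepsilon1_{\mathcal C}$. Therefore $\Pi_n^*(\mathcal C)\to0$, which
is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:smn}}
\label{app:smn}

Throughout this appendix, $\ell=1/\kappa\in(0,1]$. The letters $C$ and $c$ denote
positive finite constants that may change from line to line. They may depend on
$H$, the data and the hyperparameters. We write $P_\tau,P_\beta,P_z$ for
$P_1,P_2,P_3$, and label $\E_b$ and $\mathcal I_b$ in the same way.

\subsection{Preliminary lemmas}

The equivalence in the first lemma is a standard argument from the theory of
regular variation \citep[Chapter~2]{BGT}. Note that, for all $K,t>0$,
\begin{equation}
\label{eq:easy}
\nu((0,K/t^2])\le e^{K/2}f(t).
\end{equation}

\begin{lemma}
\label{lem:index}
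Fix $q>0$ and let $I_q(t)=\int_0^ts^{q\ell-1}f(s)^q\,ds$. Condition
\eqref{eq:cond} is equivalent to each of the following.
\begin{enumerate}[(a)]
\item $\liminf_{t\downarrow0}t^{q\ell}f(t)^q/I_q(t)>0$.
\item There is an $a\in(0,\ell)$ such that, for every $L>0$, we have
$f(s)\le C_L(t/s)^af(t)$ whenever $0<s\le t\le L$.
\end{enumerate}
If these hold, then for every $L>0$ there is a $K\ge1$ such that
\begin{equation}
\label{eq:hard}
f(t)\le2\nu((0,K/t^2]),\qquad 0<t\le L.
\end{equation}
\end{lemma}

\begin{proof}
Condition \eqref{eq:cond} is (a) with $q=\kappa$, so it is enough to show that
(a) and (b) are equivalent for each $q$. Integrating (b) gives (a). Conversely,
(a) says that $tI_q'(t)\ge cI_q(t)$ on some interval $(0,t_0]$, and we may take
$c<q\ell$. Then $I_q(s)\le(s/t)^cI_q(t)$ for $s\le t\le t_0$. Since $f$ is
decreasing,
\[
s^{q\ell}f(s)^q\le q\ell\,I_q(s)\le C(s/t)^c\,t^{q\ell}f(t)^q.
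\]
This is (b) with $a=\ell-c/q$ and $L=t_0$. It extends to any $L$ because $f$ is
positive and continuous. Finally, splitting the integral that defines $f$ at
$K/t^2$ gives $f(t)\le\nu((0,K/t^2])+e^{-3K/8}f(t/2)$. By (b), the last term is
at most $f(t)/2$ for all $t\le L$ when $K$ is large.
\end{proof}

The first bound in the next lemma is also established in the proof of Theorem~2
of \citet{BHJK}.

\begin{lemma}
\label{lem:gauss}
We have $\sup_w\int\|\beta\|^2\,dN_w<\infty$. Moreover,
$\int Q_w\,dN_w\le Q_w(\beta_0)+\Psi(\beta_0)+p/2$ for all $w$ and $\beta_0$.
\end{lemma}

\begin{proof}
The covariance matrix of $N_w$ is at most $\Sigma$. Its mean is the weighted
least squares solution of the fixed system $x_i^T\beta=y_i$ ($i\le m$),
$\Sigma^{-1/2}\beta=\Sigma^{-1/2}\mu$. By Cramer's rule and the Cauchy--Binet
formula, such a solution is a convex combination of the solutions of the
nonsingular square subsystems \citep{BT}. There are finitely many of these, so
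the mean is bounded. The second claim follows from
$\int(Q_w+\Psi)\,dN_w=\min(Q_w+\Psi)+p/2$.
\end{proof}

From the gamma conditional we also have
\begin{equation}
\label{eq:gam}
E(\tau\,|\,\beta,z)\le\alpha'/\gamma,\qquad E(\tau Q_z(\beta)\,|\,\beta,z)\le\alpha'.
\end{equation}

We now fix some geometry. For each interpolable $J$, including the empty set,
choose a point $\beta_J$ at which $r_i=0$ for all $i\in J$. Let $B$ be a closed
ball that contains the unit ball around every $\beta_J$ and satisfies
$N_w(B)\ge1/2$ for all $w$. Put $R=\max_i\max_B|r_i|$. By compactness, there is a
$\delta>0$ such that $\{i:|r_i(\beta)|<\delta\}$ is interpolable for every
$\beta\in B$. Let $B_J$ be the set of $\beta\in B$ for which this index set
equals $J$.

For a vector $n$ of nonnegative integers and an integer $j\ge0$, define
\[
n^{(j)}_i=\max(n_i-j,0),\qquad s_j(n)=\sum_i\min(n_i,j).
\]

\begin{lemma}
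\label{lem:vol}
\begin{enumerate}[(i)]
\item Let $J$ be an index set with $\rk(S)\ge\ell'|S|$ for all $S\subseteq J$,
where $\ell'>0$. For $n=(n_i)_{i\in J}$, let $v_J(n)$ be the volume of
$\{v\in\R^p:\|v\|\le1,\ |x_i^Tv|\le2^{-n_i}\text{ for }i\in J\}$. Then
$v_J(n)\le C2^{-\ell's_j(n)}v_J(n^{(j)})$ for all $n$ and $j$. Consequently,
$\prod_{i\in J}|x_i^Tv|^{-a}$ is locally integrable for $0<a<\ell'$.
\item For $n=(n_1,\dots,n_m)$, let
$U_n=\{\beta\in B:|r_i|\le R2^{-n_i}\text{ for all }i\}$. Then
$|U_n|\le C2^{-\ell s_j(n)}|U_{n^{(j)}}|$ for all $n$ and $j$. Consequently,
$\int_B\prod_i|r_i|^{-a}\,d\beta<\infty$ for $0<a<\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set in (i) is convex and symmetric. So multiplying the bounds that define it
by bounded factors changes its volume by a bounded factor. Go through $J$ in
order of decreasing $n_i$, and keep $x_i$ if it is linearly independent of the
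vectors already kept. Each discarded $x_i$ is a combination of kept vectors $x_k$
with $n_k\ge n_i$, and the coefficients come from a finite set. Up to bounded
factors, we may therefore drop the discarded constraints. It follows that
$v_J(n)$ is within a bounded factor of $2^{-e(n)}$, where
\[
e(n)=\sum_{k\text{ kept}}n_k=\sum_{h\ge1}\rk\{i\in J:n_i\ge h\}.
\]
Now $e(n)-e(n^{(j)})=\sum_{h=1}^j\rk\{i\in J:n_i\ge h\}\ge\ell's_j(n)$, which
proves the inequality in (i).

For (ii), choose $j_0$ with $R2^{-j_0}<\delta$. The claim is trivial if $j<j_0$
or if $U_n$ is empty. Otherwise $J=\{i:n_i\ge j_0\}$ is interpolable, so (i)
applies to it with $\ell'=\ell$. Substituting $v=\beta-\beta_J$ gives
$|U_n|\le Cv_J(n)$. It also gives $|U_{n^{(j)}}|\ge c\,v_J(n^{(j)})$, because
$n_i^{(j)}=0$ for $i\notin J$. The indices outside $J$ contribute at most $mj_0$
to $s_j(n)$, and the inequality follows.

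For large $j$, the two inequalities become $v_J(n)\le C2^{-\ell'\sum n_i}$ and
$|U_n|\le C2^{-\ell\sum n_i}$. Summing over dyadic cells, and using homogeneity
in (i), yields the integrability statements.
\end{proof}

\subsection{Sufficiency}

The next lemma compares a Gaussian scale mixture update with a product slice
sampler \citep[see][]{RR99}. It then bounds the latter by a chaining argument of
the kind used for weighted Hardy inequalities \citep{Muck}.

\begin{lemma}
\label{lem:hardy}
Assume \eqref{eq:cond}. Let $\lambda$ be a finite nonzero measure on a space
$\Omega$, let $\rho_1,\dots,\rho_m:\Omega\to(0,1]$ be measurable, and put
$U_n=\{\rho_i\le2^{-n_i}\text{ for all }i\}$. Suppose that
\begin{equation}
\label{eq:V}
\lambda(U_n)\le C_0\,2^{-\ell s_j(n)}\lambda(U_{n^{(j)}})\qquad\text{for all }n\text{ and }j.
\end{equation}
Let $g$ be bounded, with $\lambda$-average $\bar g$. Then, for all
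$\theta_1,\dots,\theta_m\in(0,L]$,
\[
\int(g-\bar g)^2\prod_if(\theta_i\rho_i)\,d\lambda\le
C\int\Big[\inf_{\xi\in\R}\int(g-\xi)^2e^{-\frac12\sum_iz_i\theta_i^2\rho_i^2}\,d\lambda\Big]\nu^m(dz),
\]
where $C$ depends only on $f$, $m$, $\ell$, $L$ and $C_0$.
\end{lemma}

\begin{proof}
Take $a$ and $K$ from Lemma~\ref{lem:index}, and put
$F_{i,h}=\nu((0,K4^h/\theta_i^2])$ for $h\ge0$. By \eqref{eq:easy} and
\eqref{eq:hard}, $F_{i,h}$ is within a bounded factor of $f(\theta_i2^{-h})$.
Hence
\begin{equation}
\label{eq:G}
F_{i,h+j}\le C2^{aj}F_{i,h}.
\end{equation}
Let $\Delta_{i,h}=F_{i,h}-F_{i,h-1}$, with $F_{i,-1}=0$, and let
$\Delta_n=\prod_i\Delta_{i,n_i}$. Define
$D_n=\inf_\xi\int_{U_n}(g-\xi)^2\,d\lambda$, which is nonincreasing in each
$n_i$.

Partition $\R_+^m$ by cutting the $i$th axis at the points $K4^h/\theta_i^2$. The
cell with index $n$ has $\nu^m$-mass $\Delta_n$. For $z$ in that cell, the
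exponential in the statement is at least $e^{-mK/2}$ on $U_n$. So the integral on
the right is at least $e^{-mK/2}\sum_n\Delta_nD_n$. On the other hand,
$f(\theta_i\rho_i)\le C\sum_h\Delta_{i,h}1\{\rho_i\le2^{-h}\}$. It therefore
suffices to prove that
\begin{equation}
\label{eq:discrete}
\sum_n\Delta_n\int_{U_n}(g-\bar g)^2\,d\lambda\le C\sum_n\Delta_nD_n.
\end{equation}

Fix $n$ with $\lambda(U_n)>0$, and let $g_j$ be the average of $g$ over
$U_{n^{(j)}}$. These sets increase with $j$, and $g_j=\bar g$ when
$j=\max_in_i$. Jensen's inequality gives
$\lambda(U_{n^{(j-1)}})(g_{j-1}-g_j)^2\le D_{n^{(j)}}$. By \eqref{eq:V} and the
bound $s_j(n)\le s_{j-1}(n)+m$,
\[
\lambda(U_n)(g_{j-1}-g_j)^2\le C2^{-\ell s_j(n)}D_{n^{(j)}}.
\]
Write $\ell=b+2\varepsilon$, where $b>a$ and $\varepsilon>0$. Apply
Cauchy--Schwarz with weights $2^{-\varepsilon j}$ to the telescoping sum for
$g_0-\bar g$. Since $s_j(n)\ge j$ for $j\le\max_in_i$, we obtain
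\begin{equation}
\label{eq:chain}
\int_{U_n}(g-\bar g)^2\,d\lambda=D_n+\lambda(U_n)(g_0-\bar g)^2
\le C\sum_{j\ge0}2^{-\varepsilon j}\,2^{-bs_j(n)}D_{n^{(j)}}.
\end{equation}

Next, we claim that every nonincreasing $\psi\ge0$ satisfies
\begin{equation}
\label{eq:oned}
\sum_{h\ge0}\Delta_{i,h}\,2^{-b\min(h,j)}\,\psi(\max(h-j,0))\le C\sum_{h\ge0}\Delta_{i,h}\psi(h),
\end{equation}
with $C$ independent of $j$. By linearity and monotone convergence, it is enough
to take $\psi=1_{[0,N]}$. The left side is then at most
$\sum_{h<j}2^{-bh}F_{i,h}+2^{-bj}F_{i,N+j}$. By \eqref{eq:G} and $b>a$, this is
at most $CF_{i,N}$, which proves the claim. Applying \eqref{eq:oned} in each of
the $m$ coordinates in turn gives
$\sum_n\Delta_n2^{-bs_j(n)}D_{n^{(j)}}\le C\sum_n\Delta_nD_n$. Together with
\eqref{eq:chain}, this proves \eqref{eq:discrete}.
\end{proof}

We will also use an elementary inequality. If an event $G$ has probability at
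least $1/2$, then
\begin{equation}
\label{eq:half}
Eg^2\le5\Var(g)+4E(g^21_G).
\end{equation}
To see this, multiply $(Eg)^2\le2g^2+2(g-Eg)^2$ by $1_G$ and take expectations.

\begin{proof}[Proof that (i) implies (ii), (iii) and (iv)]
Let $T=2\alpha'/\gamma$ and $\Lambda=B\times(0,T]$. By the choice of $B$ and by
\eqref{eq:gam}, the $\beta$-update lands in $B$, and the $\tau$-update lands in
$(0,T]$, with probability at least $1/2$ from any state. The $(\beta,\tau)$-marginal
of $M$ has density
\[
\tilde\pi(\beta,\tau)=e^{-\Psi(\beta)-\gamma\tau}\tau^{\alpha'-1}\prod_if(\sqrt\tau\,r_i).
\]
Put $\pi_0(\tau)=\tau^{\alpha'-1}f(R\sqrt\tau)^m$. On $\Lambda$ we have
\begin{equation}
\label{eq:sand}
\tilde\pi(\beta,\tau)\ge c\,\pi_0(\tau),\qquad
\int_B\tilde\pi(\beta',\tau)\,d\beta'\le C\pi_0(\tau).
\end{equation}
The first bound holds because $f$ is decreasing. The second follows from
Lemma~\ref{lem:index}(b) and Lemma~\ref{lem:vol}(ii). Since
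$\pi_0(\tau)\le C\tau^{\alpha-1}$, the set $\Lambda$ has finite $M$-mass. The
total mass of $M$ is at most four times this, so the posterior is proper.

Let $g(\beta,\tau)$ be bounded. Up to the normalizing constant of $M$,
\[
\E_\beta(g)=\int\tau^{\alpha'-1}e^{-\gamma\tau}\int
\Big[\inf_\xi\int(g-\xi)^2e^{-\Psi-\tau Q_z}\,d\beta\Big]\nu^m(dz)\,d\tau,
\]
and there is an analogous formula for $\E_\tau(g)$. Restricting $(\beta,\tau)$ to
$\Lambda$ can only decrease these expressions, and $e^{-\Psi-\gamma\tau}$ is
bounded away from $0$ and $\infty$ there.

For fixed $\tau\le T$, apply Lemma~\ref{lem:hardy} with Lebesgue measure on $B$,
$\rho_i=|r_i|/R$ and $\theta_i=R\sqrt\tau$. Condition \eqref{eq:V} is
Lemma~\ref{lem:vol}(ii). Let $g_1(\tau)$ be the Lebesgue average of
$g(\cdot,\tau)$ over $B$. Integrating over $\tau$ gives
\begin{equation}
\label{eq:p1}
\int_\Lambda(g-g_1)^2\,d\pi\le C\E_\beta(g).
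\end{equation}
For fixed $\beta\in B$, apply the lemma with
$\lambda(d\tau)=\tau^{\alpha'-1}d\tau$ on $(0,T]$, $\rho_i=\sqrt{\tau/T}$ and
$\theta_i=\sqrt T\,|r_i(\beta)|$. Condition \eqref{eq:V} holds because
$2\alpha'>m$ and $\ell\le1$, so that
\[
\lambda(U_n)/\lambda(U_{n^{(j)}})=2^{-2\alpha'\min(\max_in_i,\,j)}\le2^{-\ell s_j(n)}.
\]
Let $g_2(\beta)$ be the $\lambda$-average of $g(\beta,\cdot)$. Integrating over
$\beta$ gives
\begin{equation}
\label{eq:p2}
\int_\Lambda(g-g_2)^2\,d\pi\le C\E_\tau(g).
\end{equation}

Let $\xi$ be the Lebesgue average of $g_2$ over $B$. Then
$(g_1(\tau)-\xi)^2\le|B|^{-1}\int_B(g-g_2)^2\,d\beta$. The two bounds in
\eqref{eq:sand} now show that
$\int_\Lambda(g_1-\xi)^2\,d\pi\le C\int_\Lambda(g-g_2)^2\,d\pi$. With
\eqref{eq:p1} and \eqref{eq:p2}, this yields
\[
\int_\Lambda(g-\xi)^2\,d\pi\le C\{\E_\beta(g)+\E_\tau(g)\}.
\]
Finally, apply \eqref{eq:half} to $g-\xi$, first conditionally on $(\tau,z)$, and
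then conditionally on $(\beta,z)$ for $\beta\in B$. We get
\[
\Var(g)\le E(g-\xi)^2\le5\E_\beta(g)+20\E_\tau(g)+16\int_\Lambda(g-\xi)^2\,d\pi.
\]
So \eqref{eq:poin} holds, and Proposition~\ref{prop:yes} applies. It also gives
the last sentence of the theorem.
\end{proof}

\subsection{Necessity}

In this subsection the posterior is proper and \eqref{eq:cond} fails. Among the
nonempty interpolable sets that attain $\kappa$, let $S$ be minimal under
inclusion. Put $k=|S|$, $d=\rk(S)=\ell k$ and $D(\beta)=\frac12\sum_{i\in S}r_i^2$.
For $u\ge1$, let $M_u=e^{-uD}M$, and let $\Pi_u$ be its normalization. Under
$\Pi_u$, the conditionals of $\tau$ and $z$ are unchanged, and
$\beta\,|\,\tau,z\sim N_{\tau z+u1_S}$, where $1_S$ is the indicator vector of
$S$.

The tilt holds the residuals in $S$ to the scale $u^{-1/2}$. The next lemma says
that, for suitable $u$, the latent precisions alone would hold them to a much
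smaller scale.

\begin{lemma}
\label{lem:trap}
For every $L\ge1$,
$\ \liminf_{u\to\infty}\Pi_u\big(\min_{i\in S}\tau z_i\le Lu\big)=0$.
\end{lemma}

\begin{proof}
Call the event $\mathcal A$. Constants in this proof do not depend on $u$, $L$ or
$\varepsilon$.

\emph{Step 1: reduction to a centered model.} The event $\mathcal A$ depends only
on $(\tau,z)$, so $\Pi_u(\mathcal A)\le2\sum_J\Pi_u(\mathcal A,\beta\in B_J)$.
Restricting to $\tau\in[1/2,1]$ and $\|\beta-\beta_S\|\le u^{-1/2}$ shows that the
total mass $|M_u|$ is at least $cu^{-p/2}$. If $J\not\supseteq S$, then
$D\ge\delta^2/2$ on $B_J$, and so
$\Pi_u(\beta\in B_J)\le Cu^{p/2}e^{-u\delta^2/2}\to0$.

Now let $J\supseteq S$ be interpolable. For $z=(z_i)_{i\in J}$, define
\[
A_J(z)=I+u\sum_{i\in S}x_ix_i^T+\sum_{i\in J}z_ix_ix_i^T,\qquad
W_J(z)=\frac1{\sqrt{\det A_J(z)}}=(2\pi)^{-p/2}\!\int e^{-v^TA_J(z)v/2}\,dv.
\]
Put $v=\beta-\beta_J$, so that $r_i=-x_i^Tv$ for $i\in J$. On bounded sets,
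$e^{-\Psi(\beta)}$ is within a bounded factor of $e^{-\|v\|^2/2}$.

To bound $|M_u|$ from below, restrict to $\tau\in[1/2,1]$ and $\|v\|^2\le2p$.
There $f(\sqrt\tau\,r_i)\ge c$ for $i\notin J$. Also, a centered normal law with
covariance matrix at most $I$ gives this ball probability at least $1/2$. Hence
\begin{equation}
\label{eq:low}
|M_u|\ge c\int W_J\,d\nu^J.
\end{equation}
In particular, $W_J\,d\nu^J$ can be normalized to a probability measure
$\Gamma_J$.

For an upper bound on $B_J$, integrate out the $z_i$ with $i\notin J$, using
$f(\sqrt\tau\,r_i)\le1/(2\delta\sqrt\tau)$, and then integrate over all
$v\in\R^p$. This gives
\[
M_u(\mathcal A,\beta\in B_J)\le C\int_0^\infty\tau^{\alpha+|J|/2-1}e^{-\gamma\tau}
\int1\Big\{\min_{i\in S}z_i\le Lu/\tau\Big\}W_J(\tau z)\,\nu^J(dz)\,d\tau.
\]
The matrix $\sum_{i\in J}z_ix_ix_i^T$ has rank at most $|J|$, so
$W_J(\tau z)\le\max(1,\tau^{-|J|/2})W_J(z)$. Divide by \eqref{eq:low}, and split
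the outer integral at $\varepsilon\in(0,1)$. With $L'=L/\varepsilon$, we obtain
\begin{equation}
\label{eq:step1}
\Pi_u(\mathcal A,\beta\in B_J)\le C\varepsilon^\alpha+C\,\Gamma_J\Big(\min_{i\in S}z_i\le L'u\Big).
\end{equation}

\emph{Step 2: removal of the observations outside $S$.} We use the
log-supermodularity of $W_J$, in the way that \citet{ENT} do for Gaussian
mixtures. For $i\ne j$,
\[
\frac{\partial^2\log W_J}{\partial z_i\,\partial z_j}=\tfrac12\big(x_i^TA_J^{-1}x_j\big)^2\ge0.
\]
Write $z=(z_S,z')$. Since $W_S(z_S)=W_J(z_S,0)$, the ratio $W_J(z_S,z')/W_S(z_S)$
is nondecreasing in $z_S$. So the $z_S$-marginal of $\Gamma_J$ has a
nondecreasing density with respect to $\Gamma_S$. The FKG inequality states that,
under a probability measure with a log-supermodular density with respect to a
product measure, nondecreasing functions are nonnegatively correlated \citep{KR}.
Applied to $\Gamma_S$, it gives
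\begin{equation}
\label{eq:step2}
\Gamma_J\Big(\min_{i\in S}z_i\le L'u\Big)\le\Gamma_S\Big(\min_{i\in S}z_i\le L'u\Big)
\le\sum_{i\in S}\Gamma_S(z_i\le L'u).
\end{equation}

\emph{Step 3: the estimate for $S$.} Put $t=u^{-1/2}$. Let $X_S$ be the matrix
with rows $x_j^T$, $j\in S$, and let $\mathcal V$ be its $d$-dimensional row
space. For $S'\subseteq S$, define
\[
Z(S')=\int_{\mathcal V}\exp\Big\{-\frac{\|v\|^2}2-\frac{\|X_Sv\|^2}{2t^2}\Big\}
\prod_{j\in S'}f(x_j^Tv)\,dv.
\]
The Gaussian representation of $W_S$ shows that
$\Gamma_S(z_i\le L'u)\le\nu((0,L'/t^2])\,Z(S\setminus\{i\})/Z(S)$.

Write $I(t)=I_k(t)=\int_0^ts^{d-1}f(s)^k\,ds$. Since $|x_j^Tv|\le\|X_Sv\|$,
restricting to $\|X_Sv\|\le t$ gives $Z(S)\ge cI(t)$. In particular, $I(t)$ is
finite. For $s\le t$ we have $s^df(s)^k\le d\,I(t)$, and for $s>t$ we have
$f(s)\le f(t)$. So, for all $s\ne0$,
\[
f(ts)\le C\,I(t)^{1/k}\,t^{-\ell}\min(1,|s|)^{-\ell}.
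\]
Replace $v$ by $tv$, and note that $d-\ell(k-1)=\ell$. We find that
\[
Z(S\setminus\{i\})\le C\,t^\ell I(t)^{1-1/k}\int_{\mathcal V}e^{-\|X_Sv\|^2/2}
\prod_{j\in S\setminus\{i\}}\min(1,|x_j^Tv|)^{-\ell}\,dv.
\]
The last integral is finite. Indeed, the minimality of $S$ means that
Lemma~\ref{lem:vol}(i) applies to $S\setminus\{i\}$ with some $\ell'>\ell$. Thus
$\prod_{j\in S\setminus\{i\}}|x_j^Tv|^{-\ell}$ is locally integrable. It is also
homogeneous, and
$\min(1,|x_j^Tv|)^{-\ell}\le C(1+\|v\|)^\ell|x_j^Tv|^{-\ell}$.

Now set $s=t/\sqrt{L'}\le t$. By \eqref{eq:easy}, and since $I(s)\le I(t)$,
\[
\Gamma_S(z_i\le L'u)\le C\,\frac{t^\ell f(s)}{I(t)^{1/k}}
\le C\,(L')^{\ell/2}\Big(\frac{s^df(s)^k}{I(s)}\Big)^{1/k}.
\]
The right side does not depend on $i$. Because \eqref{eq:cond} fails,
Lemma~\ref{lem:index} with $q=k$ shows that its lower limit as $u\to\infty$ is
zero. By \eqref{eq:step1} and \eqref{eq:step2},
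$\liminf_u\Pi_u(\mathcal A)\le C\varepsilon^\alpha$. Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof that each of (ii), (iii) and (iv) implies (i)]
Suppose that the posterior is proper and \eqref{eq:cond} fails. By
Lemma~\ref{lem:trap}, there are $u_n\ge1$ such that the events
$G_n=\{\min_{i\in S}\tau z_i>nu_n\}$ satisfy $p_n:=\Pi_{u_n}(G_n)\ge1-1/(n+1)$.
Let $\Pi_n^*=\Pi_{u_n}(\cdot\,|\,G_n)$. Its density $h_n$ with respect to $\Pi$
is proportional to $e^{-u_nD}1_{G_n}$, and so is bounded. We check the hypotheses
of Proposition~\ref{prop:no}.

Let $b$ be $\tau$ or $z$. Then $P_b$ is also a conditional expectation under
$\Pi_{u_n}$, and $h_n/P_bh_n=1/P_b1_{G_n}$ on $G_n$. By Jensen's inequality,
\[
\mathcal I_b(h_n)\le\log E_n^*\frac1{P_b1_{G_n}}\le-\log p_n\to0.
\]

The event $G_n$ does not involve $\beta$, and on it $u_nD\le Q_{\tau z}/n$. So, on
$G_n$, Jensen's inequality and Lemma~\ref{lem:gauss} give
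\[
\log\frac{h_n}{P_\beta h_n}\le-\log P_\beta e^{-u_nD}\le P_\beta(u_nD)
\le\frac{\tau Q_z(\beta)+\Psi(\beta)+p/2}{n}.
\]
By \eqref{eq:gam} and Lemma~\ref{lem:gauss}, the expectations of $\tau Q_z$ and
$\Psi$ under $\Pi_u$ are bounded in $u$. Since $\Pi_n^*\le2\Pi_{u_n}$, it follows
that $\mathcal I_\beta(h_n)\le C/n$. The same bounds give $E_n^*D\le C/n$.
Finally, $D>0$ almost everywhere. By Proposition~\ref{prop:no}, none of the three
chains is geometrically ergodic.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{cor:tail}]
Suppose that $\kappa=1$. If $J$ is interpolable, then the $x_i$ with $i\in J$ are
linearly independent. Hence
$\int_B\prod_{i\in J}\sqrt\tau f(\sqrt\tau\,r_i)\,d\beta\le C$, uniformly in
$\tau$. For $i\notin J$ we have $\sqrt\tau f(\sqrt\tau\,r_i)\le1/(2\delta)$ on
$B_J$. So the total mass of $M$ is at most
$2\sum_JM(\beta\in B_J)\le C\int\tau^{\alpha-1}e^{-\gamma\tau}\,d\tau<\infty$.

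Next, $\int_0^tf$ is within a bounded factor of $\int\min(1,t\sqrt z)\,H(dz)$,
and hence of $t\,\nu((0,t^{-2}])+H((t^{-2},\infty))$. Therefore \eqref{eq:tail}
and \eqref{eq:easy} imply \eqref{eq:cond} with $\kappa=1$. Conversely, suppose
that \eqref{eq:cond} holds for some $\kappa\ge1$. Lemma~\ref{lem:index}(b) gives
$\int_0^tf\le Ctf(t)$ for $t\le1$. With $u=K/t^2$ as in \eqref{eq:hard},
\[
H((u,\infty))\le H((t^{-2},\infty))\le Ctf(t)\le Cu^{-1/2}\nu((0,u]),
\]
which is \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unif}]
Sufficiency is Proposition~1 of \citet{dlCH}. Suppose that $f$ is unbounded, and
fix $i$ with $x_i\ne0$. Consider a sequence of initial distributions under which
$E\Psi(\beta)$ is bounded and $\tau r_i^2\to0$ in probability; point masses will
do. The next $z_i$ tends to infinity in probability, because
$\Pr(z_i\le K\,|\,\beta,\tau)\le\nu((0,K])/f(\sqrt\tau\,r_i)$. By \eqref{eq:gam}
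and Lemma~\ref{lem:gauss}, the new values $(\beta',\tau')$ have
$E\{\tau'Q_z(\beta')\}$ and $E\Psi(\beta')$ bounded. So
$\tau'r_i(\beta')^2\le2\tau'Q_z(\beta')/z_i\to0$ in probability. By induction,
the same is true after any fixed number $N$ of iterations. Since $\tau r_i^2>0$
almost surely under $\pi$, the supremum over starting points of the total
variation distance after $N$ steps equals one, for every $N$.
\end{proof}

\section{Proof of Theorem~\ref{thm:glmm}}
\label{app:glmm}

The plan is to control $\lambda$ with $z$ held fixed, and then $z$ with $\lambda$
held fixed. The following lemma allows the two estimates to be combined. It
adapts the passage from drift conditions to Poincar\'e inequalities in
\citet{BBCG}.

\begin{lemma}
\label{lem:lyap}
Let $(U,\theta)$ be a random pair, and let $K$ be the kernel of the two-block
Gibbs chain $U\to\theta\to U'$. Suppose that $V\ge1$ satisfies
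$KV\le\varrho V+b$, where $0\le\varrho<1$. Put $R=2b/(1-\varrho)$. Then there is a
$C=C(\varrho,b)$ such that every bounded $G(U,\theta)$ satisfies
\[
EG^2\le C\big\{E\Var(G\,|\,U)+E\Var(G\,|\,\theta)+E\big(G^21\{V(U)\le R\}\big)\big\}.
\]
\end{lemma}

\begin{proof}
Let $g=E(G\,|\,U)$. Reversibility and the inequality
\[
2g(U)g(U')\le g(U)^2\frac{V(U')}{V(U)}+g(U')^2\frac{V(U)}{V(U')}
\]
give $\langle g,Kg\rangle\le E(g^2KV/V)$. Also,
$1-KV/V\ge(1-\varrho)/2-b1\{V\le R\}$. Hence
\[
\frac{1-\varrho}2Eg^2-bE(g^21\{V\le R\})\le\langle g,g-Kg\rangle
=E\Var(g\,|\,\theta)\le2E\Var(G\,|\,\theta)+2E\Var(G\,|\,U).
\]
Now use $g^2\le E(G^2\,|\,U)$ and $EG^2=Eg^2+E\Var(G\,|\,U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glmm}]
Here $c$ and $d$ are the hyperparameters. Our drift functions use small
fractional powers, as in \citet{RH} and \citet{PK}. Let $q_0=N+p$, let $e_i=u_i$
for $i\ge1$, and let
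\[
e_0=\Big(y-X\beta-\sum_iW_iu_i,\ \sqrt{z_1}\beta_1,\dots,\sqrt{z_p}\beta_p\Big)\in\R^{q_0}.
\]
The posterior density is proportional to
\[
\prod_{i=0}^k\lambda_i^{a_i+q_i/2-1}e^{-\lambda_i(b_i+\|e_i\|^2/2)}
\prod_{j=1}^pz_j^{-c-1/2}e^{-d/z_j}.
\]
Given $(\lambda,z)$, the vector $\theta$ is normal, and its mean minimizes
$\sum_i\lambda_i\|e_i\|^2$. As in Lemma~\ref{lem:gauss}, this mean is bounded
uniformly in $(\lambda,z)$. Comparison with $\theta=0$ shows that the mean of
$e_0$ has norm at most $\|y\|$. Each $e_i$ is an affine function of $\theta$, with
linear part $L_i$, say, and the precision matrix of $\theta$ is at least
$\lambda_iL_i^TL_i$. So the covariance matrix of $e_i$ is at most
$\lambda_i^{-1}I$.

Let $\varrho_\varepsilon(n,n')=E[(\chi^2_n)^\varepsilon]\,E[(\chi^2_{n'})^{-\varepsilon}]$.
This equals one at $\varepsilon=0$, and its derivative there is negative if
$n<n'$. Put $c'=\min(c,1/4)$, and fix $\varepsilon\in(0,1/2)$ so small that
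$\varrho_\varepsilon(1-2c',1)<1$ and $\varrho_\varepsilon(q_i,q_i+2a_i)<1$ for all
$i$. Let $G(\theta,\lambda,z)$ be bounded, and write
$\E(G)=\E_1(G)+\E_2(G)+\E_3(G)$.

\emph{Step 1: confining $\lambda$.} Fix $z$, and consider the chain
$\lambda\to\theta\to\lambda'$. The norm $\|e_i\|$ is stochastically smaller than
$C+(\chi^2_{q_i}/\lambda_i)^{1/2}$. Given $\theta$, the new $\lambda_i'$ is
distributed as $\chi^2_{q_i+2a_i}/(2b_i+\|e_i\|^2)$. Since $2\varepsilon\le1$,
subadditivity gives
\[
E\lambda_i'\le C,\qquad
E(\lambda_i')^{-\varepsilon}\le\varrho_\varepsilon(q_i,q_i+2a_i)\,\lambda_i^{-\varepsilon}+C,
\]
uniformly in $z$. Apply Lemma~\ref{lem:lyap} conditionally on $z$, with
$V=1+\sum_i(\lambda_i+\lambda_i^{-\varepsilon})$. There is a compact box
$\mathcal K\subset\R_+^{k+1}$ such that
\begin{equation}
\label{eq:g1}
EG^2\le C\{\E(G)+E(G^21\{\lambda\in\mathcal K\})\}.
\end{equation}

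\emph{Step 2: confining $z$.} Fix $\lambda\in\mathcal K$, and consider the chain
$z\to\theta\to z'$. Given $\theta$, the density of $z_j'$ at $x$ is proportional
to $x^{-c-1/2}e^{-d/x-sx/2}$, where $s=\lambda_0\beta_j^2$. Let $t=1/z_j'$.
Integration by parts gives $d\,Et^2=(c+1/2)Et+s/2$, and so
$E(1/z_j'\,|\,\theta)\le C(1+\sqrt s)$.

The distribution of $z_j'$ is stochastically decreasing in both $c$ and $s$. When
$c$ is replaced by $c'$, it becomes the law of $\chi^2_{1-2c'}/s$ reweighted by
$e^{-d/x}\le1$. The normalizing constant of this reweighting tends to one as
$s\to0$. Hence, for every $\delta>0$,
\[
E\big((z_j')^\varepsilon\,|\,\theta\big)\le(1+\delta)E[(\chi^2_{1-2c'})^\varepsilon]\,s^{-\varepsilon}+C_\delta.
\]

Let $X_j$ be the $j$th column of $X$. Given $(\lambda,z)$, the variable
$\sqrt{\lambda_0}\beta_j$ is normal with a bounded mean. Its variance is at most
$1/z_j$. It is also at least $1/(z_j+\|X_j\|^2)$, because $(A^{-1})_{jj}\ge1/A_{jj}$
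for a positive definite matrix $A$. Negative moments of the absolute value of a
normal variable are largest when its mean is zero. Therefore
\[
E\sqrt s\le C+z_j^{-1/2},\qquad
Es^{-\varepsilon}\le E[(\chi_1^2)^{-\varepsilon}]\,(z_j^\varepsilon+C).
\]
Combining these bounds, we have, uniformly in $\lambda\in\mathcal K$,
\[
E(1/z_j')\le\frac1{2z_j}+C,\qquad
E(z_j')^\varepsilon\le(1+\delta)\varrho_\varepsilon(1-2c',1)\,z_j^\varepsilon+C_\delta.
\]
Choose $\delta$ so that the last coefficient is less than one. Apply
Lemma~\ref{lem:lyap} conditionally on $\lambda$, with
$V=1+\sum_j(z_j^\varepsilon+1/z_j)$. There is a compact box
$\mathcal K'\subset\R_+^p$ such that
\begin{equation}
\label{eq:g2}
E(G^21\{\lambda\in\mathcal K\})\le C\{\E(G)+E(G^21\{\lambda\in\mathcal K,\,z\in\mathcal K'\})\}.
\end{equation}

\emph{Step 3: the compact part.} There is a ball $B$ to which the conditional
distribution of $\theta$ gives probability at least $1/2$ whenever
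$(\lambda,z)\in\mathcal K\times\mathcal K'$. Let
$\Lambda=B\times\mathcal K\times\mathcal K'$. By \eqref{eq:g1}, \eqref{eq:g2} and
\eqref{eq:half}, applied to $G-\xi$,
\[
\Var(G)\le C\Big\{\E(G)+\inf_\xi\int_\Lambda(G-\xi)^2\,d\Pi\Big\}.
\]
The posterior density is bounded away from $0$ and $\infty$ on $\Lambda$. Under
the uniform distribution on $\Lambda$ the three blocks are independent, so the
variance of $G$ is at most the sum of its three expected conditional variances
(the Efron--Stein inequality). The $b$th of these is at most the mean of
$(G-P_bG)^2$, since $P_bG$ does not depend on block $b$. So the infimum is at most
$C\E(G)$. Taking $G$ to be free of $z$ gives \eqref{eq:poin}, and
Proposition~\ref{prop:yes} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Abrahamsen and Hobert(2019)]{AH}
Abrahamsen, T. and Hobert, J.~P. (2019). Fast Monte Carlo Markov chains for
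Bayesian shrinkage models with random effects. \emph{J. Multivariate Anal.}
\textbf{169} 61--80.

\bibitem[Backlund et~al.(2021)]{BHJK}
Backlund, G., Hobert, J.~P., Jung, Y.~J. and Khare, K. (2021). A hybrid scan
Gibbs sampler for Bayesian models with latent variables. \emph{Statist. Sci.}
\textbf{36} 379--399. arXiv:1808.09047.

\bibitem[Bakry et~al.(2008)]{BBCG}
Bakry, D., Barthe, F., Cattiaux, P. and Guillin, A. (2008). A simple proof of the
Poincar\'e inequality for a large class of probability measures. \emph{Electron.
Commun. Probab.} \textbf{13} 60--66.

\bibitem[Ben-Tal and Teboulle(1990)]{BT}
Ben-Tal, A. and Teboulle, M. (1990). A geometric property of the least squares
solution of linear equations. \emph{Linear Algebra Appl.} \textbf{139} 165--170.

\bibitem[Bingham et~al.(1987)]{BGT}
Bingham, N.~H., Goldie, C.~M. and Teugels, J.~L. (1987). \emph{Regular
Variation}. Cambridge University Press.

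\bibitem[Chlebicka et~al.(2025)]{CLM}
Chlebicka, I., {\L}atuszy\'nski, K. and Miasojedow, B. (2025). Solidarity of
Gibbs samplers: the spectral gap. \emph{Ann. Appl. Probab.} \textbf{35}.
arXiv:2304.02109.

\bibitem[de~la Cruz and Humeniy(2026)]{dlCH}
de~la Cruz, R. and Humeniy, N. (2026). Geometric ergodicity of the Gibbs sampler
for linear mixed models with heavy-tailed errors and random effects.
arXiv:2612.02663.

\bibitem[Donsker and Varadhan(1975)]{DV}
Donsker, M.~D. and Varadhan, S.~R.~S. (1975). Asymptotic evaluation of certain
Markov process expectations for large time, I. \emph{Comm. Pure Appl. Math.}
\textbf{28} 1--47.

\bibitem[Eskenazis et~al.(2018)]{ENT}
Eskenazis, A., Nayar, P. and Tkocz, T. (2018). Gaussian mixtures: entropy and
geometric inequalities. \emph{Ann. Probab.} \textbf{46} 2908--2945.

\bibitem[Hamura(2024)]{Ham}
Hamura, Y. (2024). A short note on the efficiency of Markov chains for Bayesian
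linear regression models with heavy-tailed errors. arXiv:2410.17070.

\bibitem[Hobert et~al.(2018)]{HJKQ}
Hobert, J.~P., Jung, Y.~J., Khare, K. and Qin, Q. (2018). Convergence analysis of
MCMC algorithms for Bayesian multivariate linear regression with non-Gaussian
errors. \emph{Scand. J. Stat.} \textbf{45} 513--533.

\bibitem[Karlin and Rinott(1980)]{KR}
Karlin, S. and Rinott, Y. (1980). Classes of orderings of measures and related
correlation inequalities. I. Multivariate totally positive distributions.
\emph{J. Multivariate Anal.} \textbf{10} 467--498.

\bibitem[Kontoyiannis and Meyn(2012)]{KM}
Kontoyiannis, I. and Meyn, S.~P. (2012). Geometric ergodicity and the spectral
gap of non-reversible Markov chains. \emph{Probab. Theory Related Fields}
\textbf{154} 327--339.

\bibitem[Mak and Hobert(2026)]{MH}
Mak, X. and Hobert, J.~P. (2026). Extensions of the solidarity principle of the
spectral gap for Gibbs samplers to their blocked and collapsed variants.
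arXiv:2601.06745.

\bibitem[Meyn and Tweedie(2009)]{MT}
Meyn, S.~P. and Tweedie, R.~L. (2009). \emph{Markov Chains and Stochastic
Stability}, 2nd ed. Cambridge University Press.

\bibitem[Muckenhoupt(1972)]{Muck}
Muckenhoupt, B. (1972). Hardy's inequality with weights. \emph{Studia Math.}
\textbf{44} 31--38.

\bibitem[Pal and Khare(2014)]{PK}
Pal, S. and Khare, K. (2014). Geometric ergodicity for Bayesian shrinkage models.
\emph{Electron. J. Stat.} \textbf{8} 604--645.

\bibitem[Roberts and Rosenthal(1997)]{RR97}
Roberts, G.~O. and Rosenthal, J.~S. (1997). Geometric ergodicity and hybrid
Markov chains. \emph{Electron. Commun. Probab.} \textbf{2} 13--25.

\bibitem[Roberts and Rosenthal(1999)]{RR99}
Roberts, G.~O. and Rosenthal, J.~S. (1999). Convergence of slice sampler Markov
chains. \emph{J. R. Stat. Soc. Ser. B} \textbf{61} 643--660.

\bibitem[Rom\'an and Hobert(2012)]{RH}
Rom\'an, J.~C. and Hobert, J.~P. (2012). Convergence analysis of the Gibbs
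sampler for Bayesian general linear mixed models with improper priors. \emph{Ann.
Statist.} \textbf{40} 2823--2849.

\end{thebibliography}

\end{document}
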